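\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[A normal form for curves with points of order $2g+1$]
{A normal form for hyperelliptic curves of genus $g$ with two pairs of
torsion points of order $2g+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CC$ be a hyperelliptic curve of genus $g\ge1$ over a field of
characteristic other than $2$, embedded in its Jacobian by means of a rational
Weierstrass point. Bekker and Zarhin parameterized the curves $\CC$ that carry
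one or two pairs of points of order $2g+1$, and determined when two pairs can
occur over $\QQ$, over $\RR$, and over algebraically closed fields.

We give a short proof of their theorem. Over any ground field, a curve with two
marked, nonopposite rational points of order $2g+1$ has exactly one model
$y^2=4\lambda x^{2g+1}+(\lambda u+\bar u)^2$ adapted to these points, where $u$
is monic and $u\bar u=(x+1)^{2g+1}-x^{2g+1}$. The right-hand side is a
quadratic in $\lambda$ whose discriminant $16(x^2+x)^{2g+1}$ is not a square.
Gauss's lemma then settles the smoothness of the general member in all
characteristics at once.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ denotes an algebraically closed field of characteristic
$p\ne2$ (possibly $p=0$), and $K_0$ is any subfield of $K$. We fix an integer
$g\ge1$ and put
$$n=2g+1.$$
A {\sl pointed curve} over $K_0$ is a pair $(\CC,O)$, where $\CC$ is a
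hyperelliptic curve of genus $g$ over $K_0$ and $O\in\CC(K_0)$ is a Weierstrass
point. (For $g=1$ this is an elliptic curve with its origin.) The {\sl order}
of $P\in\CC(K)$ is the order of the class of $(P)-(O)$ in the Jacobian.

When $p=0$ and $g>1$, only finitely many points of $\CC$ have finite order, by
Raynaud \cite{Raynaud}. One would like to know which small orders occur, and
how often. The points of order $2$ are the branch points other than $O$. The
orders $3,\dots,2g$ were excluded by Boxall and Grant \cite{BG} for $g=2$ and
by Zarhin \cite{Zarhin} in general. The next order, $n$, was studied for $g=2$
by Boxall, Grant, and Lepr\'evost \cite{BGL}, and for all $g$ by Bekker and
Zarhin \cite{BZ}. To state the result, call a family of curves with marked
points over a $K_0$-variety $T$ {\sl versal} if every object of the given kind
over $K_0$ is $K_0$-isomorphic to the fiber over a point of $T(K_0)$.

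\begin{mainthm}[Bekker--Zarhin {\cite[Section 1]{BZ}}]\
\begin{itemize}
\item[1.] Over every $K_0$, some pointed curve has at least two $K_0$-points of
order $n$. Pointed curves with a marked point of order $n$ admit a versal
family over an affine rational $K_0$-variety.
\item[2.] Let $g\le100$. Some pointed curve over $\QQ$ has at least four
rational points of order $n$ if and only if $g\in\{52,82\}$.
\item[3.] Some pointed curve over $\RR$ has at least four real points of order
$n$ if and only if $g$ is even.
\item[4.] If $n$ is a power of $p$, then no pointed curve over $K$ has more
than two points of order $n$.
\item[5.] If $n$ is not a power of $p$, then the pointed curves over $K$ with
at least four points of order $n$ admit a versal family whose base is a finite
nonempty disjoint union of affine rational curves.
\end{itemize}
\end{mainthm}

Later work bounds the number of points of a given order \cite{Boxall}, studies
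three pairs of points of order $n$ \cite{BZ2}, and extends assertion 4 to
cyclic covers of the line \cite{BZ3}. We know of no proof of the whole theorem
other than the original one.

Here we prove all five assertions, together with their sharper forms in
\cite{BZ}: the rationality criterion (Theorem \ref{rational}) and the explicit
parameterization (Remark \ref{monic}). Two observations make the proof short.

\begin{itemize}
\item One must show that the general member of each family is smooth. In
\cite[Section 4]{BZ} this takes four theorems: the parameter is eliminated
between a polynomial and its derivative, separately for $p\nmid n$ and for
$p\mid n$, with two subcases each time. We observe that the polynomial is an
{\sl irreducible quadratic in the parameter}. No elimination is then needed
(Theorem \ref{smooth}).
\item In \cite{BZ} the equation $y^2=f(x)$ is kept monic. Moving two points to
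the abscissas $0$ and $-1$ then requires a square root, so the classification
is done over $K$, with a sign ambiguity, and rationality is treated separately.
We normalize $y$ by a {\sl linear} condition instead. The result is a single
bijective classification over every $K_0$ (Theorem \ref{normal}), from which
assertions 2--5 are read off.
\end{itemize}

The other ingredients come from \cite{BZ} and are reproved here: the identity
$f=(x-a)^n+v^2$, the resulting factorization of $(x+1)^n-x^n$, the examples
that prove nonemptiness in assertions 1 and 5, and the use of cyclotomic
polynomials. The parity of pole orders was exploited in \cite{Zarhin}. The
standard irreducibility test for quadratics also appears in a footnote of
\cite{BZ2}, for a different polynomial and a different purpose. No result of
these papers is assumed.

Here is the plan. Section \ref{prel} recalls the equations of pointed curves.
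Section \ref{one} treats one point of order $n$ and proves assertion 1. Section
\ref{fam} contains the smoothness theorem and the normal form. We deduce
assertions 2 and 3 in Section \ref{rat}, and assertions 4 and 5 in Section
\ref{closed}.

\section{Preliminaries}\label{prel}

Let $f\in K_0[x]$ be a polynomial of degree $n$ without multiple roots,
{\sl not necessarily monic}. The smooth affine curve $y^2=f(x)$ is completed by
one point $\infty$ to a pointed curve $(\CC_f,\infty)$. Every pointed curve
over $K_0$ is $K_0$-isomorphic to one of these, even with $f$ monic
\cite[Prop.~1.2]{Lock}. The functions $(x,y)$ given by an isomorphism with any
$(\CC_f,\infty)$ will be called {\sl coordinates}.

The functions regular outside $\infty$ are the $A(x)+B(x)y$, where $A$ and $B$
are polynomials. The two summands have poles of orders $2\deg A$ and
$n+2\deg B$ at $\infty$. These have different parity, so the poles cannot
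cancel. This has two consequences.

\begin{itemize}
\item[(A)] If a function regular outside $\infty$ has a pole of odd order
$d\le n$, then $d=n$, and the function is a constant multiple of $y-v(x)$ with
$\deg v\le g$.
\item[(B)] The other coordinates on $(\CC_f,\infty)$ are exactly the pairs
$(\alpha x+\beta,\gamma y)$ with $\alpha,\gamma\in K_0^*$ and $\beta\in K_0$.
\end{itemize}
In (B), the pole orders force new coordinates to be $x_1=\alpha x+\beta$ and
$y_1=\gamma y+A(x)$, and then $y_1^2\in K_0[x]$ forces $A=0$.

For $P=(a,b)$ put $\iota P=(a,-b)$. Since
$\dv(x-a)=(P)+(\iota P)-2(\infty)$, the involution $\iota$ acts as $-1$ in the
Jacobian. So the $K_0$-points of order $n$ fall into pairs $\{P,\iota P\}$, and
different pairs have different abscissas.

As in \cite{BZ}, an {\sl enhanced curve} over $K_0$ is a quadruple
$(\CC,O,P,Q)$, where $(\CC,O)$ is a pointed curve, $P,Q\in\CC(K_0)$ have order
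$n$, and $Q\ne P,\iota P$. Isomorphisms must respect $O$, $P$, and $Q$. A
pointed curve has at least four $K_0$-points of order $n$ if it underlies an
enhanced curve over $K_0$, and at most two otherwise.

\section{Points of order $2g+1$}\label{one}

\begin{thm}[cf.\ {\cite[Theorems 1 and 2]{BZ}}]\label{point}
Let $f$ be as above, with leading coefficient $c$. A point
$P=(a,b)\in\CC_f(K_0)$ has order $n$ if and only if some $v\in K[x]$ satisfies
\begin{equation}\label{v}
f=c(x-a)^n+v^2,\qquad \deg v\le g,\qquad v(a)=b.
\end{equation}
Such a polynomial $v$ is unique and lies in $K_0[x]$.
\end{thm}

\begin{proof}
Let $P$ have order $n$. By (A), $n(P)-n(\infty)=\dv(y-v)$ with $\deg v\le g$,
and then $v(a)=b$. Applying $\iota$ and adding, we get
$\dv(f-v^2)=n\dv(x-a)$. Comparison of leading coefficients gives \eqref{v}.

Conversely, assume \eqref{v}. Then $b\ne0$, since otherwise $(x-a)^2$ would
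divide $f$. We have $(y-v)(y+v)=c(x-a)^n$, and $y-v$ takes the value $-2b\ne0$
at $\iota P$. So $P$ is the only zero of $y-v$, and
$\dv(y-v)=n(P)-n(\infty)$. The order of $P$ thus divides $n$. It is therefore
odd, and it equals $n$ by (A).

Finally, since $2b\ne0$, Hensel's lemma gives a square root
$s\in K_0[[x-a]]$ of $f-c(x-a)^n$ with constant term $b$. Then $v=\pm s$, and
the constant terms show that $v=s$.
\end{proof}

\begin{proof}[Proof of assertion 1]
In the affine space $\mathbb A^{g+1}$ of polynomials $v$ of degree $\le g$, let
$V$ be the principal open set on which the discriminant of $x^n+v^2$ is
nonzero. If $p\nmid n$, then $1\in V(K_0)$. If $p\mid n$, then $x+1\in V(K_0)$,
because $x^n+(x+1)^2$ has derivative $2(x+1)$ and does not vanish at $-1$. So
$V$ is an affine rational variety with a $K_0$-point. For $v\in V(K_0)$, the
points $(0,\pm v(0))$ of $y^2=x^n+v^2$ have order $n$ by Theorem \ref{point}.
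Given any pointed curve with a $K_0$-point $P$ of order $n$, choose $f$ monic
and translate $x$ so that $x(P)=0$. By the same theorem, the curve with its
marked point is then $y^2=x^n+v^2$ with $P=(0,v(0))$, for some $v\in V(K_0)$.
\end{proof}

\section{Families of curves and the normal form}\label{fam}

Put $D=(x+1)^n-x^n$. Write $n=qm$, where $q$ is the largest power of $p$
dividing $n$ (and $q=1$ if $p=0$). Let $M$ be the set of the $m-1$ nontrivial
$m$th roots of unity in $K$, and put $\eta(\eps)=1/(\eps-1)$ for $\eps\in M$.
The polynomial $(x+1)^m-x^m$ has leading term $mx^{m-1}$ and vanishes at the
$m-1$ distinct elements $\eta(\eps)$. Raising it to the $q$th power, we find
\begin{equation}\label{D}
D=m\prod_{\eps\in M}\bigl(x-\eta(\eps)\bigr)^q .
\end{equation}

\begin{defn}
A monic divisor $u\in K[x]$ of $D$ is {\sl balanced} if both $u$ and
$\bar u:=D/u$ have degree $\le g$. It is {\sl admissible} if, in addition,
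$u'\ne0$.
\end{defn}

If $q=1$, then $D$ has degree $2g$ and simple roots. In this case the balanced
divisors are the monic divisors of degree $g$, and all of them are admissible.

To a balanced divisor $u$ we attach the polynomial
\begin{align}
F_u(x,t)&=4tx^n+(tu+\bar u)^2=4t(x+1)^n+(tu-\bar u)^2\label{F1}\\
&=u^2\,t^2+2\bigl((x+1)^n+x^n\bigr)\,t+\bar u^2.\label{F2}
\end{align}
The three expressions agree because $u\bar u=D$. As a polynomial in $x$, $F_u$
has leading term $4tx^n$; let $\Delta_u(t)$ be its discriminant. For
$\lambda\in K^*$, the polynomial $F_u(x,\lambda)$ has no multiple roots exactly
when $\Delta_u(\lambda)\ne0$. The discriminant is a form of degree $2n-2=4g$ in
the coefficients, so $\deg\Delta_u\le8g$.

\begin{thm}\label{smooth}
Let $u$ be balanced. The polynomial $\Delta_u(t)$ is nonzero if and only if $u$
is admissible.
\end{thm}

\begin{proof}
Regard \eqref{F2} as a quadratic in $t$. Its discriminant is
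$$4\bigl((x+1)^n+x^n\bigr)^2-4\bigl((x+1)^n-x^n\bigr)^2=16\,x^n(x+1)^n,$$
which is not a square in $K(x)$, since $n$ is odd. Its coefficients are coprime
in $K[x]$, since $u$ divides $(x+1)^n-x^n$, which has no root in common with
$(x+1)^n+x^n$. By Gauss's lemma, $F_u$ is irreducible in $K[x,t]$, and hence in
$K(t)[x]$. An irreducible polynomial is separable exactly when its derivative
is nonzero. Thus $\Delta_u\ne0$ if and only if $\partial F_u/\partial x\ne0$.

If $u'\ne0$, then $\partial F_u/\partial x\ne0$, as its coefficient of $t^2$ is
$2uu'$. If $u'=0$, then $q>1$, so $x^n$, $(x+1)^n$, and $\bar u=D/u$ have zero
derivative as well, and $\partial F_u/\partial x=0$.
\end{proof}

For admissible $u$, let $T_u$ be the affine line with the zeros of
$t\Delta_u(t)$ removed. By Theorem \ref{smooth}, at most $8g+1$ points are
removed. For $\lambda\in T_u(K)$, let $\EE(u,\lambda)$ denote the curve
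$y^2=F_u(x,\lambda)$ with the points
$$O=\infty,\quad P=\bigl(0,\ \lambda u(0)+\bar u(0)\bigr),\quad
Q=\bigl(-1,\ \lambda u(-1)-\bar u(-1)\bigr).$$
By \eqref{F1} and Theorem \ref{point}, this is an enhanced curve.

\begin{thm}\label{normal}
Every enhanced curve over $K_0$ is $K_0$-isomorphic to $\EE(u,\lambda)$ for
exactly one pair $(u,\lambda)$ with $u\in K_0[x]$ admissible and
$\lambda\in T_u(K_0)$.
\end{thm}

\begin{proof}
Let $(\CC,O,P,Q)$ be an enhanced curve. By (B), it has coordinates with
$x(P)=0$ and $x(Q)=-1$. Here $x$ is unique, and $y$ is unique up to a factor in
$K_0^*$. Let $v,w\in K_0[x]$ be the polynomials that Theorem \ref{point}
attaches to $P$ and $Q$, so that
$$y^2=cx^n+v^2=c(x+1)^n+w^2.$$
Then $(v+w)(v-w)=cD$, and both factors have degree $\le g$. Hence
\begin{equation}\label{split}
v+w=2\lambda u,\qquad v-w=2\kappa\bar u,\qquad c=4\lambda\kappa
\end{equation}
for a unique balanced $u\in K_0[x]$ and unique $\lambda,\kappa\in K_0^*$.

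Replacing $y$ by $\gamma y$ multiplies $v,w,\lambda,\kappa$ by $\gamma$. So
exactly one choice of $y$ gives $\kappa=1$. For this choice,
$$v=\lambda u+\bar u,\qquad w=\lambda u-\bar u,\qquad y^2=F_u(x,\lambda).$$
In particular $\Delta_u(\lambda)\ne0$, so $u$ is admissible by Theorem
\ref{smooth}, and our enhanced curve is $\EE(u,\lambda)$.

No choice remains in this construction, so the resulting pair depends only on
the isomorphism class. By \eqref{F1}, the construction applied to
$\EE(u,\lambda)$ returns $(u,\lambda)$. This proves uniqueness.
\end{proof}

\section{Questions of rationality}\label{rat}

\begin{thm}[cf.\ {\cite[Section 5]{BZ}}]\label{rational}
Assume that $p\nmid n$. If some pointed curve over $K_0$ has at least four
$K_0$-points of order $n$, then $(z^n-1)/(z-1)$ has a factor of degree $g$ in
$K_0[z]$. The converse holds if $K_0$ has more than $8g+1$ elements, and in
particular if $K_0$ is infinite.
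\end{thm}

\begin{proof}
Here $q=1$. By Theorem \ref{normal}, such a curve exists if and only if $D$ has
a monic factor $u\in K_0[x]$ of degree $g$ with $T_u(K_0)\ne\emptyset$. The
last condition is automatic when $K_0$ has more than $8g+1$ elements. The
polynomials $(z^n-1)/(z-1)$ and $D$ are separable, and $\eta$ is a
Galois-equivariant bijection between their sets of roots. So their factors over
$K_0$ have the same degrees.
\end{proof}

\begin{proof}[Proof of assertion 3]
As $n$ is odd, $(z^n-1)/(z-1)$ is a product of $g$ irreducible real quadratics.
It has a real factor of degree $g$ exactly when $g$ is even.
\end{proof}

Over $\QQ$, the irreducible factors of $(z^n-1)/(z-1)$ are the cyclotomic
polynomials $\Phi_d$, of degree $\varphi(d)$, for $d\mid n$, $d>1$. This gives
the following statement for every $g$.

\begin{cor}\label{overQ}
Some pointed curve over $\QQ$ has at least four rational points of order $n$ if
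and only if $g=\sum_{d\in S}\varphi(d)$ for a set $S$ of divisors $d>1$ of $n$,
that is, if and only if $n$ is a hyperelliptic number in the sense of
\cite{BZ}.
\end{cor}

\begin{proof}[Proof of assertion 2]
The values $52=\varphi(105)+\varphi(5)$ and $82=\varphi(165)+\varphi(3)$ occur
by Corollary \ref{overQ}. Conversely, let $(z^n-1)/(z-1)$ be a product of two
rational polynomials of degree $g$. One of them is divisible by $\Phi_n$, so
$\varphi(n)\le g<n/2$. Since $\frac23\cdot\frac45>\frac12$, the odd number $n$
has at least three distinct prime factors. For $n\le201$ this leaves
$n=105,165,195$, that is, $g=52,82,97$. Assertion 3 excludes $g=97$.
\end{proof}

\section{Two pairs of torsion points over an algebraically closed field}
\label{closed}

By \eqref{D}, the admissible divisors are the polynomials
\begin{equation}\label{list}
u=\prod_{\eps\in M}\bigl(x-\eta(\eps)\bigr)^{e(\eps)},\qquad 0\le e(\eps)\le q,
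\end{equation}
such that $\sum e(\eps)\le g$, $\sum(q-e(\eps))\le g$, and some $e(\eps)$ is
nonzero in $K$.

\begin{proof}[Proof of assertion 4]
If $n=q$, then $D=1$, which has no admissible divisor. By Theorem \ref{normal}
there is no enhanced curve.
\end{proof}

\begin{proof}[Proof of assertion 5]
By Theorem \ref{normal}, the curves $\EE(u,\lambda)$ form a versal family over
the disjoint union of the finitely many affine rational curves $T_u$. It
remains to find one admissible $u$. Since $n\ne q$, the set $M$ has positive
even cardinality $m-1$. Take $e=(q+1)/2$ on one half of $M$ and $e=(q-1)/2$ on
the other. Then $\deg u=\deg\bar u=(n-q)/2\le g$. The two values of $e$ differ
by $1$, so they are not both zero in $K$.
\end{proof}

\begin{Rem}\label{monic}
The parameterizations of \cite[Subsections 6.1 and 6.2]{BZ} use monic
equations, and they follow at once. The exponents $e$ in \eqref{list} are the
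indicator functions of the $g$-element subsets of $M$ when $q=1$, and the
``admissible functions'' of \cite{BZ} when $q>1$. Suppose that $f$ is monic and
that $P,Q\in\CC_f(K)$ have order $n$ and abscissas $0,-1$. Apply \eqref{split}
with $c=1$ and put $\mu=2\lambda$. We obtain exactly one pair $(u,\mu)$, with
$u$ balanced and $\mu\in K^*$, such that
$$f=x^n+v^2,\qquad P=(0,v(0)),\qquad Q=(-1,w(-1)),$$
where
$$v=\frac{\mu u+\mu^{-1}\bar u}2,\qquad w=\frac{\mu u-\mu^{-1}\bar u}2.$$
Here $f=F_u(x,\mu^2)/(4\mu^2)$, so $u$ is admissible by Theorem \ref{smooth}.
Conversely, if $u$ is admissible, then $\Delta_u(\mu^2)\ne0$ for all but at
most $16g$ values $\mu\in K^*$. Whenever $\Delta_u(\mu^2)\ne0$, these formulas
define an enhanced curve, which $(x,y)\mapsto(x,2\mu y)$ identifies with
$\EE(u,\mu^2)$.
\end{Rem}

\end{document}
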